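\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prob}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\la}{\lambda}
\newcommand{\sg}{\sigma}
\DeclareMathOperator{\rank}{rank}

\title{On the Number of Solutions of the Overdetermined\\ Multiparameter Matrix Pencil Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $m\times n$ complex matrices $A_0,\ldots,A_r$, the multiparameter matrix pencil problem (MPP) asks for the points $\la$ of projective $r$-space at which $\sum_i\la_iA_i$ has a nonzero null vector. When $m=n+r-1$ and these eigenvalues are finitely many, their number is $\binom{n+r-1}{r}$. In this paper, we give a sharp count for the overdetermined problem $m>n+r-1$. Suppose that the $m$ equations are linearly independent, put $k=(r+1)n-m$, and write $k-1=rj+s$ with $0\le s<r$. We show that the largest finite number of eigenvalues, counted with multiplicity, is
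\[
\binom{j+r}{r}+\binom{j+s}{j+1}.
\]
This is proved for the two-parameter MPP of every size, and for any number of parameters when $m-n\le n/(10r^2)$. For taller pencils it is proved when $k$ is large and the subpencils satisfy a nullity condition. Firstly, the problem is deflated to a pencil with one parameter fewer and no eigenvalues. The normalized Hilbert function of such a pencil is shown to be convex, which bounds the number of solutions in terms of left minimal indices. The sharp count then follows from the structure of the left null space. A construction of extremal pencils of every size is given and is illustrated by examples.
\end{abstract}

\section{Notation}\label{sec:notation}

All vector spaces are complex, and $\PP^r$ is projective $r$-space. We write $u_+=\max\{u,0\}$. The number of monomials of degree $p$ in $a$ variables is denoted by $\sg_a(p)$. Thus $\sg_a(p)=\binom{p+a-1}{a-1}$ for $a\ge1$ and $p\ge0$, $\sg_a(p)=0$ for $p<0$, and $\sg_0(p)$ is $1$ for $p=0$ and $0$ otherwise. For $p\ge0$ we have
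\begin{equation}\label{eqn:sigma}
\sum_{u=0}^p\sg_a(u)=\sg_{a+1}(p),\qquad
a\,\sg_{a+1}(p)=(p+a)\sg_a(p),\qquad
a\,\sg_{a+1}(p-1)=p\,\sg_a(p).
\end{equation}
For a graded module $M$, $M_p$ is its part of degree $p$. For a coherent sheaf $F$ on a projective space, $F^*$ is its dual, $F(t)$ its twist by $\cO(t)$, $\deg F$ its first Chern class and $h^0(F)=\dim H^0(F)$. A general object is one chosen from a suitable dense Zariski open set.

\section{Introduction}\label{sec:intro}

The multiparameter matrix pencil problem (MPP), also called the rectangular multiparameter eigenvalue problem, is
\begin{equation}\label{eqn:MPP}
A(\la)x=\Bigl(\sum_{i=0}^r\la_iA_i\Bigr)x=0,\qquad 0\ne\la\in\CC^{r+1},\qquad 0\ne x\in\CC^n,
\end{equation}
with $A_i\in\CC^{m\times n}$. It arises in $\mathcal H_2$ optimal model reduction \cite{Als,LKD} and in system identification \cite{HKP}. The problem has as many equations as unknowns when $m=n+r-1$, and this case is well understood. In \cite{SS} the number of eigenvalues is shown to be $\binom{n+r-1}{r}$. In \cite{HKP} the count is extended to matrix polynomials, and in \cite{LKD} the critical points of the model reduction problem are counted. Algorithms based on block Macaulay matrices, operator determinants and homotopies are given in \cite{VD}, \cite{HKP} and \cite{PV}, respectively.

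Less is known when $m>n+r-1$. A generic pencil then has no eigenvalues, and \cite{BEGM,HZL} study perturbations that create some. In \cite{GAJ}, Gungah, Alsubaie and Jaimoukha reduce the two-parameter MPP, for every $m>n$, to one-parameter pencils of Kronecker determinants. Their algorithm allows for up to $n(n+1)/2$ solutions whatever the value of $m$. The same question appears in quantum information, as that of counting the product vectors in a subspace. There the bound $\binom{n+r-1}{r}$ is recorded in \cite{WS,Na}, and it is sharp for $m=n+r-1$. We know of no earlier result that gives the true maximum for an overdetermined pencil with $r\ge2$.

Bounds of this type belong to Cayley--Bacharach theory. For hypersurfaces in one projective space they are the subject of the Eisenbud--Green--Harris conjecture \cite{EGH}, for which a proof in characteristic zero is given in \cite{OAI}. The equations \eqref{eqn:MPP} are bilinear equations on $\PP^r\times\PP^{n-1}$, and we do not use that result. We rely on the Boij--S\"oderberg theorem \cite{BS,ES}, which was applied to Hilbert functions in \cite{BSm}, and on the Grauert--M\"ulich theorem \cite{OSS}. Our use of exterior powers follows the stability argument of \cite{BoSp}. A related restriction on the linear syzygies of a matrix of linear forms is proved in \cite{Flo}.

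In this paper, we determine the maximum number of solutions for all two-parameter pencils and for a range of sizes with any number of parameters. Section~\ref{sec:problem} states the problem and the main theorem. Section~\ref{sec:deflation} deflates the MPP to a pencil without eigenvalues and introduces the bundle of its left null vectors. Section~\ref{sec:convex} proves a convexity property of the Hilbert function and derives a bound, valid for all sizes, in terms of minimal indices. Section~\ref{sec:bound} proves the sharp bound. Section~\ref{sec:examples} constructs the extremal pencils and gives examples. The sizes that remain open are described in Section~\ref{sec:future}, and Section~\ref{sec:conclusions} concludes.

\section{The Overdetermined MPP}\label{sec:problem}

Let $R=\CC[\la_0,\ldots,\la_r]$, and let $\cM_A$ be the quotient of $R^n$ by the submodule generated by the rows of $A(\la)$. The associated sheaf on $\PP^r$ is supported on the eigenvalues. The \emph{multiplicity} of an isolated eigenvalue is the length of this sheaf there. It is at least the dimension of the eigenspace, and for a regular one-parameter pencil it is the algebraic multiplicity.

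\begin{prob}\label{prob:main}
Let $r\ge2$ and let $A_0,\ldots,A_r\in\CC^{m\times n}$ satisfy
\begin{equation}\label{eqn:rank}
\rank\begin{bmatrix}A_0&\cdots&A_r\end{bmatrix}=m<(r+1)n.
\end{equation}
Suppose that \eqref{eqn:MPP} has finitely many eigenvalues in $\PP^r$, and let $\nu(A)$ be the sum of their multiplicities. Find the largest value of $\nu(A)$ for given $m$, $n$ and $r$.
\end{prob}

\begin{remark}\label{rem:assumptions}
A row compression always makes the block row in \eqref{eqn:rank} of full row rank, and if that rank is $(r+1)n$ there are no eigenvalues. For $m\ge n$, the dimension theorem for determinantal loci shows that the eigenvalue set has dimension at least $r-(m-n+1)$ whenever this number is nonnegative. Finiteness therefore implies $m\ge n+r-1$. Note also that $\nu(A)=\dim(\cM_A)_p$ for all large $p$.
\end{remark}

The answer depends on $m$ and $n$ only through the \emph{nullity} $k=(r+1)n-m$. This is the dimension of $(\cM_A)_1$, and also of the space
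\begin{equation}\label{eqn:K}
K=\Bigl\{\begin{bmatrix}x_0&\cdots&x_r\end{bmatrix}\in\CC^{n\times(r+1)}:\ \sum_{i=0}^rA_ix_i=0\Bigr\}.
\end{equation}
The solutions of \eqref{eqn:MPP} correspond to the rank one matrices $x\la^T$ in $K$. For a subspace $U\subseteq\CC^{r+1}$, let $k(U)$ be the dimension of the space of matrices in $K$ whose rows lie in $U$. It is the nullity of the subpencil obtained by restricting $\la$ to $U$. Write $k-1=rj+s$ with $0\le s<r$, and define
\begin{equation}\label{eqn:N}
N_r(k)=\binom{j+r}{r}+\binom{j+s}{j+1}=\sg_{r+1}(j)+\sg_s(j+1).
\end{equation}

\begin{theorem}\label{thm:main}
Let $A$ be as in Problem~\ref{prob:main}. Then $\nu(A)\le N_r(k)$ in each of the following cases:
\begin{enumerate}
\item[(a)] $r=2$;
\item[(b)] $m-n\le n/(10r^2)$;
\item[(c)] $k\ge60r^5$, and every subspace $U$ with $2\le\dim U\le r$ satisfies
\begin{equation}\label{eqn:sub}
k(U)\le\Bigl(1+\frac1{20r^3}\Bigr)\frac{\dim U-1}{r}\,k .
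\end{equation}
\end{enumerate}
Furthermore, whenever $n+r-1\le m<(r+1)n$, there is a pencil satisfying \eqref{eqn:rank} with exactly $N_r(k)$ eigenvalues, all simple. If $k\ge60r^5$, it can be chosen to satisfy \eqref{eqn:sub}. Hence the bound is sharp in all three cases.
\end{theorem}

\begin{remark}
For $m=n+r-1$ the value \eqref{eqn:N} is the known count $\binom{n+r-1}{r}$. For $m=n+r$ it is
\[
\binom{n+r-1}{r}-\binom{n+r-3}{r-1}.
\]
Thus, when $n\ge10r^3$, a single further independent equation removes at least $\binom{n+r-3}{r-1}$ solutions. Every $k$-dimensional space of $n\times(r+1)$ matrices has the form \eqref{eqn:K}, so the theorem also gives the largest finite number of product vectors in such a space. Transposing $K$ gives the corresponding count of eigenpairs for pencils with few columns and many parameters.
\end{remark}

\section{Deflation to a Pencil without Eigenvalues}\label{sec:deflation}

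In this section, we remove one parameter and replace $\nu(A)$ by the dimension of a graded module. Let $S=\CC[\mu_1,\ldots,\mu_r]$.

\begin{definition}
A \emph{reduced pencil of type} $(b,e)$, where $b\ge1$, is a $(b+r-1+e)\times b$ pencil $B(\mu)=\sum_{i=1}^r\mu_iB_i$ that has full column rank for every $\mu\ne0$ and whose rows are linearly independent over $\CC$. Let $M$ be the quotient of $S^b$ by the rows of $B(\mu)$, and put
\[
h(p)=\dim M_p,\qquad \ell(B)=\sum_{p\ge0}h(p),\qquad \kappa(B)=h(0)+h(1)=r(b-1)+1-e .
\]
\end{definition}

The rank condition is equivalent to $\ell(B)<\infty$, and it forces $e\ge0$ by the dimension theorem.

\begin{theorem}\label{thm:deflation}
Let $A$ be as in Problem~\ref{prob:main}, with $\nu(A)>0$. There is a reduced pencil $B$ with $b\le n$, $\kappa(B)\le k$ and $\nu(A)\le\ell(B)$.
\end{theorem}

\begin{proof}
Let $\cM'$ be the quotient of $\cM_A$ by its largest submodule of finite length. Choose a linear form $l$ that vanishes at no eigenvalue, and identify $R/(l)$ with $S$. Then $\cM_A/l\cM_A$ has finite length and $l$ is a nonzerodivisor on $\cM'$. The module $\bar M=\cM'/l\cM'$ therefore satisfies $\sum_{u\le p}\dim\bar M_u=\dim\cM'_p$. In particular,
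\[
\dim\bar M=\nu(A),\qquad b:=\dim\bar M_0\le n,\qquad \dim\bar M_0+\dim\bar M_1\le k .
\]
Take as the rows of $B$ a basis of the kernel of $S_1\otimes\bar M_0\to\bar M_1$. The resulting module $M$ agrees with $\bar M$ in degrees $0$ and $1$, and there are surjections $\cM_A/l\cM_A\to M\to\bar M$. The first shows that $B$ is reduced, and the second that $\ell(B)\ge\nu(A)$.
\end{proof}

The left null spaces of a reduced pencil form a vector bundle $E$ on $\PP^{r-1}$, of rank $r-1+e$ and degree $-b$:
\begin{equation}\label{eqn:E}
0\longrightarrow E\longrightarrow\cO^{\,b+r-1+e}\xrightarrow{\ B^T\ }\cO(1)^b\longrightarrow0 .
\end{equation}
Independence of the rows means that $H^0(E)=0$. Twisting \eqref{eqn:E}, taking sections and using \eqref{eqn:sigma} gives, for $p\ge0$,
\begin{equation}\label{eqn:h}
h(p)=(b-p)\sg_{r-1}(p)-e\,\sg_r(p-1)+h^0(E(p-1)).
\end{equation}
On a general line $L$ we have
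\[
E|_L=\bigoplus_{i=1}^{r-1+e}\cO_L(-t_i),\qquad t_1\ge t_2\ge\cdots\ge0,\qquad \sum_it_i=b .
\]
The $t_i$ are the left minimal indices of the one-parameter pencil $B|_L$.

We use two standard facts about restrictions. First, a torsion-free sheaf $F$ on $\PP^a$ restricts to a torsion-free sheaf on a general hyperplane $H$, and
\begin{equation}\label{eqn:hyperplane}
h^0(F(t))\le h^0(F(t-1))+h^0(F|_H(t)).
\end{equation}
If $F|_L=\bigoplus_i\cO_L(-u_i)$ on a general line, induction on $a$ then gives
\begin{equation}\label{eqn:sections}
h^0(F(t))\le\sum_i\sg_{a+1}(t-u_i).
\end{equation}
The second fact is the Grauert--M\"ulich theorem \cite[Chapter II, Theorem 2.1.4]{OSS}. If $t_i-t_{i+1}\ge2$, there is a subsheaf $F\subset E$ with torsion-free quotient $G$ such that, on a general line,
\begin{equation}\label{eqn:GM}
F|_L=\bigoplus_{u>i}\cO_L(-t_u),\qquad G|_L=\bigoplus_{u\le i}\cO_L(-t_u).
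\end{equation}

\begin{lemma}\label{lem:basic}
Let $B$ be a reduced pencil of type $(b,e)$.
\begin{enumerate}
\item If $e\ge1$, there is a reduced pencil of type $(b,e-1)$ whose module maps onto $M$.
\item Every torsion-free quotient of $E$ of rank at most $r-2$ has nonnegative degree.
\item $t_i-t_{i+1}\le1$ for $1\le i\le r-2$.
\item $h(p)\le(b-p)_+\,\sg_{r-1}(p)$ for all $p$. Hence $\ell(B)\le\sg_{r+1}(b-1)=\binom{b+r-1}{r}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $V=\CC^b$ and $W=\CC^{b+r-1+e}$, so that $E^*$ is the cokernel of $B:V\otimes\cO(-1)\to W\otimes\cO$.

1. The bundle $E^*$ is generated by $W$ and its rank exceeds $r-1$. A general $w\in W$ therefore gives a section that vanishes nowhere. The induced pencil $V\to W/\CC w$ has the required properties.

2. The bundle $\Lambda^iE^*$ has a resolution with terms $S^uV\otimes\Lambda^{i-u}W\otimes\cO(-u)$, $0\le u\le i$. The line bundles $\cO(-1),\ldots,\cO(1-r)$ have no cohomology on $\PP^{r-1}$. Hence
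\begin{equation}\label{eqn:wedge}
H^0\bigl((\Lambda^iE^*)(-1)\bigr)=0,\qquad 0\le i\le r-2 .
\end{equation}
A torsion-free quotient $Q$ of rank $i$ gives a nonzero map $\cO(-\deg Q)\to\Lambda^iE^*$, so $\deg Q\ge0$.

3. Otherwise the sheaf $G$ in \eqref{eqn:GM} would contradict part 2.

4. By part 1 we may take $e=0$. Then $E\cong(\Lambda^{r-2}E^*)(-b)$, and \eqref{eqn:wedge} gives $H^0(E(b-1))=0$. By \eqref{eqn:h}, $h(p)=(b-p)\sg_{r-1}(p)$ for $0\le p\le b$. Since $M_b=0$ and $M$ is generated in degree $0$, all later values vanish. Summation gives the last claim.
\end{proof}

Part 4 for $e=0$ is the classical Hilbert function of a Buchsbaum--Rim module. Together with Theorem~\ref{thm:deflation} it recovers the known bound $\nu(A)\le\binom{n+r-1}{r}$.

\section{The Hilbert Function and the Minimal Indices}\label{sec:convex}

In this section $r\ge3$. The minimal indices control $h(p)$ only for small $p$, whereas most of $\ell(B)$ comes from large $p$. The next theorem carries information from the first range to the second.

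We recall the results on which it rests. A graded $S$-module of finite length has a \emph{pure resolution} of type $g_0<\cdots<g_r$ if the $i$th term of its minimal free resolution is $S(-g_i)^{\gamma_i}$. Its Hilbert function is then $\sum_i(-1)^i\gamma_i\sg_r(p-g_i)$, and by \cite{HK} there is a constant $\gamma>0$ with
\begin{equation}\label{eqn:HK}
\gamma_i=\gamma\prod_{u\ne i}|g_i-g_u|^{-1}.
\end{equation}
By \cite[Theorems 0.1 and 0.2]{ES}, such a module exists for every type and every number of variables. Moreover, the Betti table of any graded module of finite length is a positive rational combination of the Betti tables of such modules.

\begin{theorem}\label{thm:convex}
For every reduced pencil, the sequence $\phi(p)=h(p)/\sg_{r-1}(p)$, $p\ge0$, is convex.
\end{theorem}

\begin{proof}
The generators of $M$ have degree $0$ and its relations have degree $1$. Every pure table in the decomposition of its Betti table thus has $g_0=0$ and $g_1=1$. It suffices to treat one such table.

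Put $\psi_p(y)=\sg_r(p-y)/\sg_{r-1}(p)$. We claim that, for integers $p\ge1$ and $y\ge0$,
\begin{equation}\label{eqn:second}
\psi_{p+1}(y)-2\psi_p(y)+\psi_{p-1}(y)=\frac{y(y-1)\,\sg_{r-2}(p+1-y)}{p(p+1)\,\sg_{r-1}(p+1)} .
\end{equation}
Both sides vanish for $y>p+1$. For $y\le p+1$ we use $(r-1)!\,\sg_r(u)=(u+1)\cdots(u+r-1)$, which holds for $u\ge-2$. It shows that the three terms on the left are polynomials in $y$ of degree $r-1$, each divisible by
\[
(p+2-y)\cdots(p+r-2-y)=(r-3)!\,\sg_{r-2}(p+1-y).
\]
The remaining factor of their combination has degree at most two. It vanishes at $y=0$ and $y=1$, because $\psi_p(0)=(p+r-1)/(r-1)$ and $\psi_p(1)=p/(r-1)$ are affine in $p$. It is therefore a multiple of $y(y-1)$, and evaluation at $y=p+1$ fixes the constant. This proves \eqref{eqn:second}.

For a pure table, $\phi(p)=\sum_i(-1)^i\gamma_i\psi_p(g_i)$. By \eqref{eqn:second}, its second difference at $p$ is a positive multiple of
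\[
\sum_{i=2}^r(-1)^i\gamma_i\,g_i(g_i-1)\,\sg_{r-2}(p+1-g_i).
\]
Since $g_0=0$ and $g_1=1$, the numbers $\gamma_ig_i(g_i-1)$ have the form \eqref{eqn:HK} for the type $g_2<\cdots<g_r$. The sum is thus a positive multiple of a value of the Hilbert function of a module over $r-2$ variables, and so it is nonnegative.
\end{proof}

Define
\[
d=\sum_{i\ge r}t_i ,
\]
the sum of all the minimal indices except the $r-1$ largest.

\begin{theorem}\label{thm:indices}
Every reduced pencil satisfies
\[
\ell(B)\le\Bigl(1-\frac{d}{2(r-1)b}\Bigr)\binom{b+r-1}{r}.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:basic} we may assume $d\ge1$. Put $p_0=t_{r-1}$, so that $1\le p_0\le b/2$. Since $\sg_{r-1}$ is nondecreasing, for $0\le t\le p_0$ we have
\[
\sg_r(p_0-1)-\sg_r(p_0-1-t)=\sum_{u=1}^t\sg_{r-1}(p_0-u)\ge\frac{t}{p_0}\,\sg_r(p_0-1)=\frac{t}{r-1}\,\sg_{r-1}(p_0).
\]
Apply \eqref{eqn:sections} to $E(p_0-1)$. The first $r-1$ indices contribute nothing, and the other $e$ are at most $p_0$. Hence \eqref{eqn:h} gives $\phi(p_0)\le b-p_0-d/(r-1)$. As $\phi(b)=0$, Theorem~\ref{thm:convex} yields
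\[
h(p)\le\Bigl(1-\frac{d}{(r-1)b}\Bigr)w_p\quad(p_0\le p\le b),\qquad\text{where } w_p=(b-p)\sg_{r-1}(p).
\]
For $p<p_0$ we have $h(p)\le w_p$. For these $p$ we also have $b-1-p\ge p_0$ and $w_p\le w_{b-1-p}$, because $\sg_{r-1}(p)/(p+1)$ is nondecreasing. The terms with $p\ge p_0$ therefore make up at least half of $\sum_{p=0}^{b-1}w_p=\binom{b+r-1}{r}$, and the result follows.
\end{proof}

\begin{corollary}\label{cor:indices}
Let $A$ be as in Problem~\ref{prob:main}, with $r\ge3$. Let $d_A$ be the sum of all but the $r-1$ largest left minimal indices of the restriction of $A$ to a general line. Then
\[
\nu(A)\le\Bigl(1-\frac{d_A}{2(r-1)n}\Bigr)\binom{n+r-1}{r}.
\]
\end{corollary}

\begin{proof}
Restrict $A$ to a general hyperplane $l=0$ and remove the dependent rows, which discards only zero minimal indices. The result is a reduced pencil with $b=n$ and module $\cM_A/l\cM_A$. This module has dimension at least $\nu(A)$, by the proof of Theorem~\ref{thm:deflation}.
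\end{proof}

\section{The Sharp Bound}\label{sec:bound}

We first bound $\ell(B)$. For a reduced pencil of type $(b,e)$, put $q=\lceil e/r\rceil$. The integers $j$ and $s$ that belong to $\kappa(B)$ in \eqref{eqn:N} are then
\begin{equation}\label{eqn:js}
j=b-1-q,\qquad s=rq-e .
\end{equation}

\begin{theorem}\label{thm:reduced}
Let $B$ be a reduced pencil of type $(b,e)$. If $r=2$, or if $r-1+e\le b/(10r^2)$, then $\ell(B)\le N_r(\kappa(B))$.
\end{theorem}

\begin{proof}
Suppose first that $r=2$. Then $E=\bigoplus_{i=1}^{e+1}\cO(-t_i)$, and every $t_i$ is positive since $H^0(E)=0$. Equation \eqref{eqn:h} gives $h(p)=\sum_i(t_i-p)_+$. By convexity of the binomial coefficient,
\[
\ell(B)=\sum_i\binom{t_i+1}{2}\le\binom{b-e+1}{2}+e .
\]
As $b\ge e+1$, we have $\binom{b-q+1}{2}-\binom{b-e+1}{2}\ge2(e-q)=e-s$. Thus $\ell(B)\le\binom{b-q+1}{2}+s=N_2(\kappa(B))$.

Now let $r\ge3$. The case $e=0$ is part 4 of Lemma~\ref{lem:basic}, so let $e\ge1$. Then $b\ge10r^3$. We may assume that
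\begin{equation}\label{eqn:many}
\ell(B)>\sg_{r+1}(j),
\end{equation}
since otherwise there is nothing to prove.

\medskip\noindent\emph{Step 1: the minimal indices have a gap.}
We have
\[
\frac{\sg_{r+1}(j)}{\sg_{r+1}(b-1)}=\prod_{i=0}^{r-1}\frac{b-q+i}{b+i}\ge1-\frac{rq}{b},\qquad rq\le r-1+e\le\frac{b}{10r^2}.
\]
Theorem~\ref{thm:indices} and \eqref{eqn:many} therefore give the first of the inequalities
\begin{equation}\label{eqn:dsmall}
d\le\frac{b}{5r},\qquad \frac{c}{r-1}\ge\frac br,\qquad\text{where } c:=b-d,
\end{equation}
and the second follows from it. By part 3 of Lemma~\ref{lem:basic},
\[
c=t_1+\cdots+t_{r-1}\le(r-1)t_{r-1}+\binom{r-1}{2}.
\]
Hence $t_{r-1}\ge b/r-r/2\ge d+2\ge t_r+2$. Applying \eqref{eqn:GM} with $i=r-1$ gives an exact sequence
\[
0\longrightarrow F\longrightarrow E\longrightarrow G\longrightarrow0 .
\]
Here $F$ has rank $e$ and degree $-d$, and $G$ is torsion-free of rank $r-1$ and degree $-c$.

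\medskip\noindent\emph{Step 2: constant left null vectors.}
Choose general points $v_0,\ldots,v_{r-1}$ of $\PP^{r-1}$. Let $P_i$ be the span of $v_0,\ldots,v_i$, and put $F_i=F|_{P_i}$. The fibres $F_{v_u}\subset E_{v_u}$ are subspaces of $\CC^{b+r-1+e}$. Define
\[
z_i=\dim(F_{v_0}\cap\cdots\cap F_{v_i}),\qquad \delta_i=z_{i-1}-z_i .
\]
Since $B$ is linear in $\mu$, we have
\[
H^0(F_i)\subseteq\bigcap_{u\le i}F_{v_u}\subseteq\bigcap_{u\le i}E_{v_u}=H^0(E|_{P_i}).
\]
For $i\ge1$ the two ends are equal, because $H^0(G|_{P_i})=0$ by \eqref{eqn:sections}. Thus $z_i=h^0(F_i)$ for $i\ge1$. If $\beta$ is the number of positive indices $t_i$ with $i\ge r$, then $z_0=e$, $z_1=e-\beta$ and $z_{r-1}=0$.

For $1\le i\le r-2$, put $X=F_{v_0}\cap\cdots\cap F_{v_{i-1}}$. Intersecting with $F_{v_{i+1}}$ lowers the dimension of $X\cap F_{v_i}$ by $\delta_{i+1}$. Since the points are general, it lowers the dimension of the larger space $X$ by $\delta_i$. Hence
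\begin{equation}\label{eqn:delta}
\beta=\delta_1\ge\delta_2\ge\cdots\ge\delta_{r-1}\ge0,\qquad e=\sum_{i=1}^{r-1}\delta_i\le(r-1)\beta .
\end{equation}
In particular $1\le q\le\beta\le d$.

\medskip\noindent\emph{Step 3: reduction to $F$.}
We have $H^0(G(t))=0$ for $t<c$. Indeed, a nonzero section would generate a subsheaf of rank one whose saturation has degree at least $-t$. The quotient of $G$ by this saturation would have rank $r-2$ and degree at most $t-c<0$, contrary to part 2 of Lemma~\ref{lem:basic}. So for $0\le p\le c$, equation \eqref{eqn:h} becomes
\[
h(p)=(c-p)\sg_{r-1}(p)+\xi(p),\qquad \xi(p):=d\,\sg_{r-1}(p)-e\,\sg_r(p-1)+h^0(F(p-1)).
\]
For $c<p<b$, Theorem~\ref{thm:convex} and $\phi(b)=0$ give
\[
h(p)\le\frac{b-p}{d}\cdot\frac{\sg_{r-1}(p)}{\sg_{r-1}(c)}\,\xi(c).
\]
By \eqref{eqn:dsmall}, the second factor is at most $(b/c)^{r-2}\le2$. Summing over all $p$ gives
\begin{equation}\label{eqn:total}
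\ell(B)\le\sg_{r+1}(c-1)+\sum_{p=0}^c\xi(p)+(d-1)\xi(c).
\end{equation}

\medskip\noindent\emph{Step 4: the case $d>q$.}
Put $\Delta=d-q\ge1$ and $\tau=\sum_{i\ge r}\binom{t_i+1}{2}$. Applying \eqref{eqn:sections} to $F$ gives
\[
\xi(p)\le\sum_{i\ge r}\sum_{u=1}^{t_i}\bigl(\sg_{r-1}(p)-\sg_{r-1}(p-u)\bigr)\le\tau\,\sg_{r-2}(p).
\]
By \eqref{eqn:sigma} and \eqref{eqn:dsmall}, $d\,\sg_{r-2}(c)\le\sg_{r-1}(c)$. Thus \eqref{eqn:total} implies
\begin{equation}\label{eqn:crude}
\ell(B)\le\sg_{r+1}(c-1)+2\tau\,\sg_{r-1}(c).
\end{equation}
From $rq\le e+r-1\le(r-1)(\beta+1)$ we obtain $\beta\le r(\beta-q)+r-1\le2r\Delta$. Also $d-\beta\le\Delta$, and $2\binom{t+1}{2}=2+(t-1)(t+2)$. Therefore
\[
2\tau\le2\beta+(d-\beta)(d+2)\le\Delta(4r+d+2)\le\frac{\Delta b}{r}\le\frac{\Delta c}{r-1}.
\]
Since $j=c-1+\Delta$, it follows that
\[
\sg_{r+1}(j)-\sg_{r+1}(c-1)\ge\Delta\,\sg_r(c)\ge\frac{\Delta c}{r-1}\,\sg_{r-1}(c)\ge2\tau\,\sg_{r-1}(c).
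\]
With \eqref{eqn:crude}, this contradicts \eqref{eqn:many}.

\medskip\noindent\emph{Step 5: the case $d=q$.}
Now $\beta=d$, so $t_i\le1$ for $i\ge r$. Moreover $c=j+1$, and \eqref{eqn:js} and \eqref{eqn:delta} give $d\le s<r$. We bound the sections of $F$ as in Cartan's test, and claim that
\begin{equation}\label{eqn:cartan}
h^0(F_i(t))\le e\,\sg_{i+1}(t)-\sum_{u=1}^i\delta_u\,\sg_{i+1-u}(t),\qquad t\ge0,\quad 1\le i\le r-1 .
\end{equation}
For $i=1$ this is an equality, since $F_1=\cO(-1)^d\oplus\cO^{\,e-d}$. For $i\ge2$, inequality \eqref{eqn:hyperplane} gives
\[
h^0(F_i(t))\le z_i+\sum_{u=1}^th^0(F_{i-1}(u))=\sum_{u=0}^th^0(F_{i-1}(u))-\delta_i ,
\]
and \eqref{eqn:cartan} follows by induction.

For $p\ge1$ we have $\sg_a(p)=\sum_{u=1}^a\sg_u(p-1)$. Hence \eqref{eqn:cartan} with $i=r-1$ yields
\[
\xi(p)\le\sum_{u=1}^{r-1}(d-\delta_u)\,\sg_{r-u}(p-1),\qquad p\ge1 .
\]
The integers $d-\delta_u$ lie between $0$ and $d$, are nondecreasing in $u$, and sum to $(r-1)d-e=s-d$. Only the last $s-d$ of them can be nonzero. Together with $\xi(0)=d$, this shows that
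\[
\xi(p)\le d\,\sg_{s-d}(p),\qquad p\ge0 .
\]
If $d=1$, then \eqref{eqn:total} gives $\ell(B)\le\sg_{r+1}(j)+\sg_s(j+1)$, as required. If $d\ge2$, it gives
\[
\ell(B)-\sg_{r+1}(j)\le d\,\sg_{s-d+1}(c)+d(d-1)\sg_{s-d}(c)\le d^2\sg_{s-1}(c)\le\sg_s(c).
\]
The last step uses \eqref{eqn:sigma} and $d^2(s-1)\le r^3\le c$. Since $c=j+1$, the proof is complete.
\end{proof}

We can now return to the original pencil.

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
We may assume that $\nu(A)>0$. Let $j$ and $s$ belong to $k$ as in \eqref{eqn:N}.

\emph{Cases (a) and (b).} Take $B$ from Theorem~\ref{thm:deflation}. If $b\le j+1$, part 4 of Lemma~\ref{lem:basic} gives $\nu(A)\le\sg_{r+1}(j)\le N_r(k)$. Otherwise $r(b-1)+1>k\ge\kappa(B)$. By part 1 of the same lemma, we can remove rows until $\kappa(B)=k$, without decreasing $\ell(B)$. Then $r-1+e=rb-k$. Since $m-n=rn-k$, the hypothesis of (b) reads
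\begin{equation}\label{eqn:range}
\Bigl(r-\frac1{10r^2}\Bigr)n\le k .
\end{equation}
This remains true with $b\le n$ in place of $n$. Theorem~\ref{thm:reduced} therefore applies in both cases.

\emph{Case (c).} Put $\theta=1/(20r^3)$ and $n'=\lceil(1+\theta)k/r\rceil+2r+1$. Since $k\ge60r^5$,
\[
rn'-k\le\theta k+2r(r+1)\le2\theta k\le\frac{n'}{10r^2}.
\]
Thus \eqref{eqn:range} holds for $n'$. If $n\le n'$, we are in case (b). So let $n>n'$, and choose a general $\Pi\in\CC^{n'\times n}$.

Let $2\le\rho\le r+1$. A matrix of rank $\rho$ in $K$ has a row space $U$ of dimension $\rho$, and \eqref{eqn:sub} also holds for $U=\CC^{r+1}$. Up to scaling, these matrices therefore form a set of dimension at most
\[
\rho(r+1-\rho)+(1+\theta)(\rho-1)k/r-1<(\rho-1)(n'-1).
\]
For a fixed $X$ of rank $\rho$, the condition $\rank(\Pi X)\le1$ has codimension $(\rho-1)(n'-1)$ in $\Pi$. Hence our general $\Pi$ maps no matrix of rank at least two in $K$ to one of rank at most one. Each of the finitely many eigenspaces of $A$ has dimension at most $n'$, by \eqref{eqn:sub} with $\dim U=2$. So $\Pi$ is injective on every eigenspace, and consequently on $K$.

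Let $A'$ be a pencil with $n'$ columns and independent rows whose space \eqref{eqn:K} is $\Pi K$. It has nullity $k$ and the same eigenvalues as $A$. The rows of $A'(\la)\Pi$ are constant linear combinations of the rows of $A(\la)$, because the corresponding functionals vanish on $K$. Hence $\Pi^T$ induces a map $\cM_{A'}\to\cM_A$. On the fibres at an eigenvalue $\la$, this map is dual to the injection $\Pi:\ker A(\la)\to\ker A'(\la)$. By Nakayama's lemma it is surjective on the stalks. Therefore $\nu(A)\le\nu(A')$, and $\nu(A')\le N_r(k)$ by case (b).
\end{proof}

\section{Extremal Pencils and Examples}\label{sec:examples}

We complete the proof of Theorem~\ref{thm:main} with an explicit construction, which starts from the classical pencil of polynomial multiplication. Identify $\la$ and $x$ with the polynomials $\la(\alpha)$ and $x(\alpha)$ that have their entries as coefficients, in order of increasing degree.

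\medskip\noindent\textbf{Construction.} Let $n+r-1\le m<(r+1)n$, and define $k$, $j$ and $s$ as in \eqref{eqn:N}.
\begin{enumerate}
\item Put $n_0=j+1$ if $s=0$ and $n_0=j+2$ otherwise. Choose distinct numbers $\alpha_1,\ldots,\alpha_{n_0+r-1}$.
\item For $x\in\CC^{n_0}$, take the equations $\la(\alpha_i)x(\alpha_i)=0$, $1\le i\le n_0+r-1$.
\item If $s\ge1$, append the equations $\la(\alpha_i)x(\alpha_1)=0$, $2\le i\le r-s+1$.
\item Form the direct sum with $n-n_0$ copies of the $(r+1)\times1$ pencil $[\la_0\ \cdots\ \la_r]^T$.
\end{enumerate}

\begin{theorem}\label{thm:sharp}
The resulting pencil has size $m\times n$, satisfies \eqref{eqn:rank}, and has exactly $N_r(k)$ eigenvalues, all simple. If $k\ge60r^5$, it satisfies \eqref{eqn:sub}.
\end{theorem}

\begin{proof}
Since $k\le r(n-1)+1$, we have $n_0\le n$. The equations of step 2 are independent, because the products $\la(\alpha)x(\alpha)$ span all polynomials of degree at most $n_0+r-1$. A nonzero $\la$ has at most $r$ zeros, and a nonzero $x$ has at most $n_0-1$. The solutions thus correspond to the $r$-element sets $I$ of indices $i$ with $\la(\alpha_i)=0$. This gives $\binom{n_0+r-1}{r}$ distinct eigenvalues, which are simple by the bound noted after Lemma~\ref{lem:basic}. For $s=0$ this number is $N_r(k)$.

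For $s\ge1$, step 3 retains $I$ exactly when $1\notin I$ or $\{1,\ldots,r-s+1\}\subseteq I$. The number of these sets is $\binom{j+r}{r}+\binom{j+s}{s-1}=N_r(k)$. Each appended equation removes at least one further solution, so it is independent of those before it. Adding equations cannot increase a multiplicity.

In both cases the nullity is now $rj+s+1=k$. Step 4 changes neither the nullity nor the eigenvalues and their multiplicities, so the final size is $m\times n$.

Finally, every subpencil of the $n_0$-column pencil has finitely many eigenvalues. The dimension theorem gives
\[
k(U)\le(\dim U-1)(n_0-1)+1\le(\dim U-1)(k/r+2)
\]
for $\dim U\ge2$. This implies \eqref{eqn:sub} when $k\ge60r^5$.
\end{proof}

\subsection{Example 1}
Consider $5\times3$ two-parameter pencils. Here $k=4$ and $j=s=1$, so the maximum is $N_2(4)=4$, whereas $n(n+1)/2=6$. The nodes $0,1,-1,2$ give
\[
A_0=\begin{bmatrix}1&0&0\\1&1&1\\1&-1&1\\1&2&4\\1&0&0\end{bmatrix},\quad
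A_1=\begin{bmatrix}0&0&0\\1&1&1\\-1&1&-1\\2&4&8\\1&0&0\end{bmatrix},\quad
A_2=\begin{bmatrix}0&0&0\\1&1&1\\1&-1&1\\4&8&16\\1&0&0\end{bmatrix}.
\]
The eigenvalues are $(-1,0,1)$, $(2,-3,1)$, $(-2,-1,1)$ and $(0,-1,1)$. The corresponding eigenvectors are $(0,-2,1)$, $(0,1,1)$, $(0,-1,1)$ and $(-2,-1,1)$.

\subsection{Example 2}
A $272\times270$ three-parameter pencil with finitely many eigenvalues has $3{,}317{,}040$ of them. With one further independent row, $k=807$, $j=268$ and $s=2$. Case (b) of Theorem~\ref{thm:main} applies, and the maximum is
\[
N_3(807)=\binom{271}{3}+270=3{,}280{,}725 .
\]
Every choice of the new row therefore removes at least $36{,}315$ solutions.

\subsection{Example 3}
Some restriction on the size is necessary when $r\ge3$. Take a $4\times3$ pencil in $\la_0,\la_1,\la_2$ with six simple eigenvalues, and append the three rows $\la_3I_3$. The result is a $7\times3$ three-parameter pencil with $k=5$ and six eigenvalues, while $N_3(5)=5$.

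\section{The Remaining Sizes}\label{sec:future}

Theorem~\ref{thm:main} solves Problem~\ref{prob:main} completely for $r=2$, but not for $r\ge3$. Two kinds of pencil outside the range (b) are left open. The first has nullity below $60r^5$, where Example 3 shows that the formula itself can fail. The second has a subpencil that violates \eqref{eqn:sub}. Corollary~\ref{cor:indices} applies to both, but it is not sharp in general.

We expect that $\nu(A)\le N_r(k)$ holds for all $m$ and $n$ once $k$ is large in terms of $r$, but we have not proved this. The obstacle is Step 1 of the proof of Theorem~\ref{thm:reduced}. When $e$ is comparable with $b$, Theorem~\ref{thm:indices} no longer forces a gap after the $(r-1)$st minimal index.

\section{Conclusions}\label{sec:conclusions}

We have determined how many solutions an overdetermined MPP can have, for two-parameter pencils of every size and for any number of parameters when $m-n\le n/(10r^2)$. The maximum depends only on $r$ and the nullity $(r+1)n-m$, and it remains valid for taller pencils of large nullity under a condition on their subpencils. The proof deflates the problem to a pencil without eigenvalues (Theorem~\ref{thm:deflation}), whose normalized Hilbert function is convex (Theorem~\ref{thm:convex}). Convexity shows that a pencil with nearly the generic number of solutions has a gap in its minimal indices, and the subsheaf produced by this gap gives the exact bound. The pencils of Theorem~\ref{thm:sharp} attain it with simple eigenvalues.

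\end{document}
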